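\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fw}{\overrightarrow{T}}
\newcommand{\bw}{\overleftarrow{T}}
\newcommand{\Rp}{\mathcal{R}^{\mathrm{pot}}_n}
\newcommand{\Rm}{\mathcal{R}^{\mathrm{map}}_n}
\newcommand{\Mp}{\mathcal{M}^{\mathrm{pot}}_n}
\newcommand{\Mm}{\mathcal{M}^{\mathrm{map}}_n}
\newcommand{\mm}{\mathsf{m}}
\allowdisplaybreaks

\title{\bf Sharp Statistical Rates for Entropic Optimal Transport\\ in the SubGaussian Regime}
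\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the dual potentials and barycentric projections of entropic optimal transport can be estimated when the marginals are unbounded. First, we prove the squared-error rate $n^{-1}$ whenever the centered cost, divided by the regularization $\sigma^2$, has an exponential moment of some order $t>2$. For the potentials, the constant is a power of that moment and involves neither the dimension nor the supports. This extends a recent theorem of Gonzalez and Mena from finitely supported to arbitrary bounded measures against a subGaussian measure, and removes its remainder term. Second, for two subGaussian marginals with proxies $\varepsilon_P^2$ and $\varepsilon_Q^2$, we find a phase transition in $\lambda=\varepsilon_P\varepsilon_Q/\sigma^2$. The minimax rate is $n^{-1}$ for $\lambda<1/2$. For $\lambda>1/2$ it is $n^{-1/(2\lambda)}$ for the potentials and $n^{-1/2-1/(4\lambda)}$ for the projections, times explicit powers of $\log n$. For every $\lambda\ne1/2$ the plug-in estimator matches our lower bounds up to constants. At $\lambda=1/2$ it matches them up to logarithms.
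\end{abstract}

\section{Introduction}

Entropic optimal transport (EOT) couples two distributions $P$ and $Q$ by minimizing a transport cost plus a relative entropy penalty. It is widely used because Sinkhorn's algorithm solves it quickly \cite{cuturi}. In statistical applications it is run on samples, and one needs to know how far the resulting potentials, coupling and barycentric projections are from their population versions.

For compactly supported marginals and fixed regularization, all of these objects converge at the squared-error rate $n^{-1}$ \cite{RS}. For unbounded marginals the general bounds are much slower \cite{masud,werenski}. Gonzalez and Mena \cite{GM} recently recovered the rate $n^{-1}$ when $Q$ is subGaussian and $P$ has $K$ atoms, each of mass at least $\underline\alpha$. Their constant depends on $K$ and $\underline\alpha$, and their bound for the discrete potential has a dimension-dependent remainder. They ask whether slower rates are intrinsic when both marginals are subGaussian. We address the following form of the question.
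\begin{center}
\textit{What are the optimal rates for entropic potentials and projections\\ when only the tails of the marginals are restricted?}
\end{center}

The answer depends on how the product of the two tail scales compares with the regularization. Below an explicit threshold the rate is parametric, and no discreteness is needed. Above it, every estimator is polynomially slower. The obstruction is a small, distant group of points that exchanges very little mass with the rest of the coupling.

\paragraph{Contributions.}
\begin{itemize}
\item Theorems~\ref{thm:pot} and~\ref{thm:map} give parametric rates for the potentials and projections under an exponential moment condition of order $t>2$. The order $2$ does not suffice for the projections (Proposition~\ref{prop:sharp}).
\item Corollary~\ref{cor:bounded} treats any bounded $P$ against a subGaussian $Q$. It implies the main theorem of \cite{GM} with no remainder and no condition on the weights. The exponent in its constant has the optimal order (Proposition~\ref{prop:sharp}).
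\item Theorem~\ref{thm:phase} gives the minimax rates for two subGaussian marginals in every fixed dimension, including the logarithmic factors away from the threshold.
\end{itemize}

\paragraph{Related work.}
Rates for the EOT \emph{value} are known for subGaussian marginals \cite{MNW,dBGLN,GH,HW}. For potentials and projections, the parametric bounds in \cite{RS,stromme,PDN} and in the recent papers \cite{GNS,belomestny} assume compact supports or bounded costs. Table~\ref{tab} compares our results with the bounds available for unbounded marginals. The bounds of \cite{werenski} concern a batched estimator and, unlike ours, are polynomial in $1/\sigma^2$.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Work & $Q$ & $P$ & Squared $L^2$ error of $\bw$\\
\midrule
\cite{RS} & compact & compact & $n^{-1}$\\
\cite{masud} & subGaussian & compact & $n^{-1/2}$\\
\cite{werenski} & subGaussian & compact or strongly log-concave & $n^{-1/3}$\\
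\cite{werenski} & subGaussian & subGaussian & $n^{-1/6}$ (unsquared $L^1$)\\
\cite{GM} & subGaussian & finite support & $n^{-1}$\\
Corollary~\ref{cor:bounded} & subGaussian & compact & $n^{-1}$\\
Theorem~\ref{thm:phase} & subGaussian & subGaussian, $\lambda<1/2$ & $n^{-1}$ (minimax)\\
Theorem~\ref{thm:phase} & subGaussian & subGaussian, $\lambda>1/2$ & $n^{-1/2-1/(4\lambda)}$ (minimax)\\
\bottomrule
\end{tabular}
\caption{Rates for the barycentric projection from $Q$ to $P$ at fixed regularization. The last row omits a power of $\log n$.}
\label{tab}
\end{table}

We borrow several ideas. Measuring the noise by the gradient of the empirical dual at the population potentials comes from \cite{RS}. Bounding the second moment of the density by a covering number comes from \cite{stromme}. Bounds on potentials by Jensen's inequality appear in \cite{MNW}. For a different problem, the Wasserstein convergence of Gaussian-smoothed empirical measures, a threshold in the subGaussian constant was found in \cite{GGNP,BJPR}. The hard examples there also have rare distant atoms.

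\section{Problem setup and notation}

Let $P,Q$ be probability measures on $\RR^d$ with finite second moments, let $c(x,y)=\|x-y\|^2/2$, and fix $\sigma>0$. Exactly one coupling $\pi$ of $P$ and $Q$ minimizes $\int c\ud\pi+\sigma^2\KL(\pi\|P\otimes Q)$. It is the only coupling with a density of the form
\[
p(x,y)=\frac{\mathrm d\pi}{\mathrm d(P\otimes Q)}(x,y)=e^{(f(x)+g(y)-c(x,y))/\sigma^2},\qquad f\in L^1(P),\ g\in L^1(Q),
\]
and the potentials $(f,g)$ are unique up to $(f+a,g-a)$; see \cite{nutz}. We extend them to $\RR^d$ by requiring $\int p(x,y)\ud Q(y)=1$ and $\int p(x,y)\ud P(x)=1$ at all points \cite{MNW}. The barycentric projections are
\[
\fw(x)=\int y\,p(x,y)\ud Q(y),\qquad \bw(y)=\int x\,p(x,y)\ud P(x).
\]

\subsection*{Tail assumptions}
Let $X\sim P$ and $Y\sim Q$ be independent, and put $s(x,y)=\langle x-\E X,\,y-\E Y\rangle/\sigma^2$. Our general condition is the following.
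\begin{itemize}
\item[\textbf{(M)}] $\E e^{t|s(X,Y)|}\le M$ for some $t>2$ and $M\ge2$.
\end{itemize}
Under \textbf{(M)} we write $\rho(x)=\|e^{|s(x,\cdot)|}\|_{L^t(Q)}$ and $\tilde\rho(y)=\|e^{|s(\cdot,y)|}\|_{L^t(P)}$. Both are at least $1$, and $\E\rho(X)^t=\E\tilde\rho(Y)^t\le M$.

As in \cite{GM}, we call $Q$ \emph{$\varepsilon^2$-subGaussian} if $\E e^{\langle v,Y-\E Y\rangle}\le e^{\varepsilon^2\|v\|^2/2}$ for all $v\in\RR^d$.

\subsection*{Empirical objects and risks}
Let $P_n,Q_n$ be the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$. The objects $\pi_n,p_n,f_n,g_n,\fw_n,\bw_n$ are those of the pair $(P_n,Q_n)$, extended as above. We use the gauge $\E_Pf=\E_Pf_n=0$ of \cite{GM} and set
\[
\Rp=\E\big[\|f_n-f\|_{L^2(P)}^2+\|g_n-g\|_{L^2(Q)}^2\big],\qquad
\Rm=\E\big[\|\fw_n-\fw\|_{L^2(P)}^2+\|\bw_n-\bw\|_{L^2(Q)}^2\big].
\]
For a class of pairs $(P,Q)$, let $\Mm$ be the minimax risk for the second loss, over all estimators based on the two samples. Let $\Mp$ be the minimax risk for the loss $\Var_P(\hat f-f)+\Var_Q(\hat g-g)$, which ignores the gauge. Then $\Mp\le\sup\Rp$ and $\Mm\le\sup\Rm$.

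\section{Estimation rates for potentials and projections}

We begin with the potentials.

\begin{theorem}\label{thm:pot}
Assume \textbf{(M)} and let $2\le q<t$. There is $c=c(t,q)$ such that, for all $n\ge1$ and $x,y\in\RR^d$,
\[
\E|f_n(x)-f(x)|^q\le \frac{M^c\sigma^{2q}\rho(x)^t}{n^{q/2}},\qquad
\E|g_n(y)-g(y)|^q\le \frac{M^c\sigma^{2q}\tilde\rho(y)^t}{n^{q/2}}.
\]
In particular, $\Rp\le M^{c(t)}\sigma^4/n$.
\end{theorem}

The same rate holds for the projections and, for large $t$, for the density.

\begin{theorem}\label{thm:map}
Assume \textbf{(M)}. There are $c$ and $m$, depending only on $t$, such that
\[
\E\|\fw_n-\fw\|_{L^2(P)}^2\le\frac{M^c}{n}\big(\E\|Y-\E Y\|^m\big)^{2/m},
\]
and symmetrically for $\bw$. If $t\ge16$, then also $\E\|p_n-p\|^2_{L^2(P\otimes Q)}\le M^c/n$.
\end{theorem}

\begin{corollary}\label{cor:bounded}
Let $P$ be supported in a ball of radius $R$, let $Q$ be $\varepsilon^2$-subGaussian, and put $\Lambda=R\varepsilon/\sigma^2$. With $C=e^{c(1+\Lambda^2)}$ for a universal $c$,
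\begin{gather*}
\Rp\le\frac{C\sigma^4}{n},\qquad \E\|p_n-p\|^2_{L^2(P\otimes Q)}\le\frac Cn,\\
\E\|\bw_n-\bw\|^2_{L^2(Q)}\le\frac{CR^2}{n},\qquad \E\|\fw_n-\fw\|^2_{L^2(P)}\le\frac{C\varepsilon^2d}{n}.
\end{gather*}
If $P$ consists of $K$ atoms with arbitrary weights, then for every $q\ge2$,
\[
\E\|f_n-f\|_{L^\infty(P)}^2\le K^{2/q}e^{c(q)(1+\Lambda^2)}\,\frac{\sigma^4}{n}.
\]
\end{corollary}

Theorem~1 of \cite{GM} bounds the last quantity by $C(K,\underline\alpha,R,\varepsilon,\sigma)/n+r_{n,d}$, where the remainder $r_{n,d}$ depends on $d$. Both $r_{n,d}$ and $\underline\alpha$ are thus unnecessary, and $K$ enters only through an arbitrarily small power.

We turn to two unbounded marginals.

\begin{theorem}\label{thm:phase}
Consider the class of pairs on $\RR^d$ such that $P$ is $\varepsilon_P^2$-subGaussian and $Q$ is $\varepsilon_Q^2$-subGaussian. Put
\[
\lambda=\frac{\varepsilon_P\varepsilon_Q}{\sigma^2},\qquad a_n=\left(\frac{(\log n)^{(d-1)(\lambda-1/2)}}{n}\right)^{1/(2\lambda)}.
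\]
The following hold for all large $n$, with constants depending only on $d,\varepsilon_P,\varepsilon_Q,\sigma$ and suprema taken over the class.
\begin{itemize}
\item[(i)] If $\lambda<1/2$, then $\Mp\asymp\sup\Rp\asymp 1/n$ and $\Mm\asymp\sup\Rm\asymp1/n$.
\item[(ii)] If $\lambda>1/2$, then
\[
\Mp\asymp\sup\Rp\asymp a_n,\qquad \Mm\asymp\sup\Rm\asymp\sqrt{a_n/n}\,\log n.
\]
\item[(iii)] If $\lambda=1/2$, then $\Mp\gtrsim1/n$, $\Mm\gtrsim(\log n)/n$, and $\sup(\Rp+\Rm)\lesssim(\log n)^{C}/n$.
\end{itemize}
\end{theorem}

So the projections can be estimated at the parametric rate if and only if $2\varepsilon_P\varepsilon_Q<\sigma^2$. Their rate is always faster than $n^{-1/2}$, but no better exponent holds for all $\lambda$. This answers the question raised in \cite{GM}. The construction behind the lower bounds also shows that the earlier statements are sharp in two respects.

\begin{proposition}\label{prop:sharp}
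Let $d=1$.
\begin{itemize}
\item[(i)] There are universal $c,\Lambda_0>0$ such that, for $\Lambda\ge\Lambda_0$ and $n\ge e^{\Lambda^2}$, the class of Corollary~\ref{cor:bounded} satisfies $\Mp\ge c\sigma^4e^{\Lambda^2/2}/n$. This holds even if $P$ is restricted to three atoms.
\item[(ii)] The lower bound $\Mm\gtrsim(\log n)/n$ in Theorem~\ref{thm:phase}(iii) holds over pairs with $\E e^{2|s(X,Y)|}\le2$. Hence Theorem~\ref{thm:map} fails for $t=2$.
\end{itemize}
\end{proposition}

\subsection{High-level strategy}

Both upper bounds compare the error $w=\log(p_n/p)$ with the energy $D=\int(p_n-p)w\ud(P_n\otimes Q_n)$. By the marginal constraints, $D$ is an inner product of the error with a noise term of size about $n^{-1/2}$. What remains is to bound $D$ from below.

For Theorem~\ref{thm:pot}, the densities have no useful pointwise lower bound, and $D$ directly controls only the $L^{1/2}$ quasi-norm of $w$. However, the equations defining the potentials bound an $L^{q'}$ norm of $w$, with $q'>2$, by its $L^2$ norm plus noise. Interpolation then closes the estimate.

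For Theorem~\ref{thm:phase} we need to know how much mass a small part of the coupling must exchange with the rest. Write $I(\nu)$ for the mutual information of a joint law $\nu$.

\begin{proposition}\label{prop:rect}
Let $H_X\times H_Y$ and $L_X\times L_Y$ have positive $\pi_n$-masses $b_1$ and $b_0$. Let $\nu_1,\nu_0$ be the conditional laws of $\pi_n$ on these rectangles, and let $(x_i,y_i)$ be the mean of $\nu_i$. Then
\[
\log\frac{\pi_n(H_X\times L_Y)\,\pi_n(L_X\times H_Y)}{b_1b_0}\ \ge\ \sum_{i=0,1}\Big(I(\nu_i)-\int s\ud\nu_i\Big)+s(x_1,y_0)+s(x_0,y_1).
\]
\end{proposition}

\begin{proof}[Proof sketch of Theorem~\ref{thm:phase}]
A part of mass $a$ lies within about $\sqrt{2\log(1/a)}$ tail scales of the mean. By Proposition~\ref{prop:rect}, it exchanges mass at least about $a^{1/2+\lambda}$ with the rest. This is a constant fraction of its own mass when $\lambda\le1/2$. When $\lambda>1/2$, the exchanged mass can be as small as the sampling error $\sqrt{a/n}$, which happens at $a\approx n^{-1/(2\lambda)}$. The potentials are then wrong by a constant on a set of mass $a$, and the projections are wrong on a set of mass $\sqrt{a/n}$. The mutual information term determines the power of $\log n$. Full proofs are in the appendix.
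\end{proof}

\section{Conclusion and future work}

Parametric rates in EOT are governed by an exponential moment of the interaction between the marginals, and they do not require either marginal to be discrete or bounded. For subGaussian marginals they fail beyond $\lambda=1/2$, where the plug-in estimator is nevertheless minimax optimal. We have not determined the power of $\log n$ at $\lambda=1/2$, nor the dependence on $d$ of the constants in Theorem~\ref{thm:phase}. Proposition~\ref{prop:sharp}(i) uses small weights, so it leaves open the best constant when the weights of $P$ are bounded below.

\appendix

\section{Proofs of the parametric rates}

\subsection{Preliminaries}

We write $\mu F=\int F\ud\mu$ and use $|\cdot|$ for the Euclidean norm. The norm $\|\cdot\|_a$ is that of $L^a$ for the relevant \emph{empirical} measure. The sample means are $\bar X,\bar Y$, and $(X_0,Y_0)\sim P\otimes Q$ is independent of the samples. We use three standard inequalities.
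\begin{itemize}
\item (Marcinkiewicz--Zygmund, MZ.) An average $\bar Z$ of $n$ i.i.d.\ variables satisfies $\E|\bar Z-\E Z|^m\le C_mn^{-m/2}\E|Z|^m$ for $m\ge2$.
\item (Chernoff.) For variables in $[0,B]$, we have $\Pb(\bar Z>2\mu)\le e^{-n\mu/(3B)}$ if $\E Z\le\mu$, and $\Pb(\bar Z<\E Z/2)\le e^{-n\E Z/(8B)}$.
\item (Gibbs.) For a probability measure $\nu$ and a finite measure $\mu$, we have $\nu F\le\KL(\nu\|\mu)+\log\mu(e^F)$.
\end{itemize}

The function $c+\sigma^2s$ is a function of $x$ plus a function of $y$. We can therefore write $p=e^{s-\phi-\psi}$, where
\[
\phi(x)=\log Q\big(e^{s(x,\cdot)-\psi}\big),\qquad\psi(y)=\log P\big(e^{s(\cdot,y)-\phi}\big).
\]
Likewise $p_n=e^{s-\phi_n-\psi_n}$, with the same $s$. Put
\[
w(x,y)=\log\frac{p_n(x,y)}{p(x,y)}=u(x)+v(y),
\]
where the constant that can be moved between $u$ and $v$ will be chosen in each proof. For any choice,
\begin{equation}\label{eq:gauge}
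f_n-f=\sigma^2(u-Pu),\qquad g_n-g=\sigma^2(v+Pu),\qquad \Rp=\sigma^4\,\E\, w(X_0,Y_0)^2 .
\end{equation}
Define the noise terms $\xi(x)=Q_np(x,\cdot)-1$ and $\zeta(y)=P_np(\cdot,y)-1$. The marginal constraints of $\pi_n$ give
\begin{equation}\label{eq:energy}
D:=(P_n\otimes Q_n)\big[(p_n-p)w\big]=-P_n(\xi u)-Q_n(\zeta v).
\end{equation}
Since $p_n=pe^w$, we have pointwise
\begin{equation}\label{eq:elem}
(p_n-p)w\ \ge\ \max\Big\{w^2\min(p,p_n),\ \frac{w^2p_n}{1+|w|},\ \frac{2(p_n-p)^2}{p_n+p}\Big\}.
\end{equation}

\begin{lemma}\label{lem:apriori}
Normalize $Q\psi=Q_n\psi_n=0$, and put $S=P\phi$ and $S_n=P_n\phi_n$.
\begin{itemize}
\item[(a)] $S\le\min\{\pi s,\ \log(P\otimes Q)e^s\}$, \ $0\le\phi(x)\le S+\log Qe^{s(x,\cdot)}$, \ and $-S\le\psi(y)\le\log Pe^{s(\cdot,y)}$.
\item[(b)] $S_n\le\log(P_n\otimes Q_n)e^s$, \ $\phi_n(x)\ge s(x,\bar Y)$, \ and $\psi_n(y)\ge s(\bar X,y)-S_n$.
\item[(c)] $|\log p_n(x,y)|\le4\max|s|$, where the maximum is over $\{x,X_1,\dots,X_n\}\times\{y,Y_1,\dots,Y_n\}$.
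\end{itemize}
\end{lemma}
\begin{proof}
We have $S=\pi s-\KL(\pi\|P\otimes Q)$ and the same identity for $S_n$, so Gibbs' inequality bounds both. The lower bounds on the potentials are Jensen's inequality in their defining equations, since $s$ is affine in each variable. Substituting the lower bounds back into these equations gives the upper bounds in (a). For (c), normalize instead $Q_ne^{-\psi_n}=1$. Then $|\phi_n|\le\max|s|$ at the points concerned, and hence $|\psi_n|\le2\max|s|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pot}}

By Jensen's inequality we may assume $q>2$, and we only consider points where $\rho$ and $\tilde\rho$ are finite. In this proof and the next, $C$ denotes a constant of the form $M^{c(t,q)}$. Put $k=e^{|s|}$, and fix
\[
\frac q{2t}<\vartheta<\frac12,\qquad 2<q'\le q\ \text{ with }\ q'\vartheta<1,\qquad L=n^\vartheta .
\]
Then $\vartheta t>q/2$ and $\vartheta(t-1)>1/2$. Choose $u,v$ with $Q_nv=0$, so that $\|u\|_2^2+\|v\|_2^2=\|w\|_2^2$. Every statement about $x$ below has a symmetric version for $y$, which we mark with a tilde.

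\paragraph{Step 1: Crude bounds and good events.}
Lemma~\ref{lem:apriori}(a) gives
\begin{equation}\label{eq:penv}
p\le Mk,\qquad 1/p(x,y)\le M\,k(x,y)\,Qk(x,\cdot)\,Pk(\cdot,y).
\end{equation}
Let $B(x)=\log(Mn\rho(x))+\max_j|s(x,Y_j)|$ and $B=\max_iB(X_i)+\max_j\tilde B(Y_j)$. Bounding maxima by sums gives $\E e^{B(x)}\le Mn^2\rho(x)^2$ and $\E e^{B/2}\le M^2n^3$. We have $u(x)=Q_nw(x,\cdot)$ and $v(y)=P_nw(\cdot,y)-(P_n\otimes Q_n)w$. By \eqref{eq:penv} and Lemma~\ref{lem:apriori}(c), it follows that
\begin{equation}\label{eq:crude}
|u(x)|\le C(B(x)+B),\qquad (\E|u(x)|^m)^{1/m}\le C_m\,C\log(Mn\rho(x))\quad\text{for all }m\ge1,
\end{equation}
and symmetrically for $v$.

Let $\cE$ be the event on which
\begin{itemize}
\item[(i)] the integrals of $k$ against $P_n\otimes Q_n$, $P_n\otimes Q$ and $P\otimes Q_n$ are at most $2M$;
\item[(ii)] $|s(X_i,\bar Y)|\le1$ and $|s(\bar X,Y_j)|\le1$ for all $i,j$;
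\item[(iii)] $B\le(10+t)\log(Mn)$;
\item[(iv)] $P_n(\rho^{q'}1_{\rho\le L})\le2M$ and $Q_n(\tilde\rho^{q'}1_{\tilde\rho\le L})\le2M$.
\end{itemize}
Each of (i)--(iii) fails with probability at most $Cn^{-t/2}$. For (i), apply MZ with $m=t$ to the two terms of $P_n\otimes(Q_n-Q)+(P_n-P)\otimes Q$. For (ii), apply MZ with $m=t+2$ and a union bound. For (iii), use Markov's inequality. By Chernoff's bound, (iv) fails with probability at most $2\exp(-n^{1-q'\vartheta}/3)$.

For fixed $x$, let $\cE_x$ be the event, depending only on $Y_1,\dots,Y_n$, on which
\[
\rho(x)\le L,\qquad |s(x,\bar Y)|\le1,\qquad|\xi(x)|\le\tfrac12,\qquad \big\|\min\{k(x,\cdot),L\rho(x)\}\big\|_2^2\le2\rho(x)^2 .
\]
The first condition is deterministic, and the indicator of its failure is at most $\rho(x)^tL^{-t}$. The next two are handled by MZ with $m=t$. The last fails with probability at most $e^{-n/(3L^2)}$. Hence
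\begin{equation}\label{eq:probs}
\Pb(\cE^c)\le CL^{-t},\qquad\Pb(\cE_x^c)\le C\rho(x)^tL^{-t}.
\end{equation}

The part of $k$ removed by the truncation is $Z(x)=Q_n[k(x,\cdot)1_{k(x,\cdot)>L\rho(x)}]$. Its summands have mean at most $\rho(x)L^{1-t}$ and $q$-th moment at most $\rho(x)^qL^{q-t}$. By MZ, for some $\gamma=\gamma(t,q)>0$,
\begin{equation}\label{eq:Z}
(\E Z(x)^q)^{1/q}\le C\rho(x)\,n^{-1/2-\gamma}.
\end{equation}
Define
\[
e(x)=|\xi(x)|+\log(Mn)\big(Z(x)+1_{\cE_x^c}\big),\qquad E=\|e\|_q+\|\tilde e\|_q .
\]
By MZ, \eqref{eq:probs}, \eqref{eq:Z} and the independence of the two samples,
\begin{equation}\label{eq:noise}
\E\, e(x)^q\le C\rho(x)^tn^{-q/2},\qquad\E E^q\le Cn^{-q/2}.
\end{equation}

\paragraph{Step 2: A pointwise estimate.}
We have $e^{-u(x)}=Q_n(p(x,\cdot)e^v)$ and $(1+\xi(x))e^{u(x)}=Q_n(p_n(x,\cdot)e^{-v})$. Jensen's inequality in each identity gives
\[
-Q_n\big(p_n(x,\cdot)v\big)\ \le\ u(x)+\log(1+\xi(x))\ \le\ -\frac{Q_n(p(x,\cdot)v)}{1+\xi(x)} .
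\]
On $\cE\cap\cE_x$, both $p(x,Y_j)$ and $p_n(x,Y_j)$ are at most $Ck(x,Y_j)$, by \eqref{eq:penv} and Lemma~\ref{lem:apriori}(b). Also $|v(Y_j)|\le C\log(Mn)$. Splitting $k$ at the level $L\rho(x)$ and using Cauchy--Schwarz, we get on $\cE\cap\cE_x$
\begin{equation}\label{eq:point}
|u(x)|\le2|\xi(x)|+CQ_n\big(k(x,\cdot)|v|\big)\le C\rho(x)\|w\|_2+Ce(x).
\end{equation}
If $x$ is a sample point, then on $\cE\setminus\cE_x$ we have $|u(x)|\le C\log(Mn)\le Ce(x)$. Taking $L^{q'}$ norms and using (iv), we obtain on $\cE$
\begin{equation}\label{eq:revH}
\|w\|_{q'}\le\|u\|_{q'}+\|v\|_{q'}\le C\|w\|_2+CE.
\end{equation}

\paragraph{Step 3: Closing the estimate.}
Work on $\cE$. Substituting Lemma~\ref{lem:apriori}(b) and (ii) into the equations for $\phi_n,\psi_n$ shows that, at sample points,
\[
1/p_n(x,y)\le C\,k(x,y)\,Q_nk(x,\cdot)\,P_nk(\cdot,y).
\]
With \eqref{eq:penv}, (i) and H\"older's inequality for three factors, this gives $(P_n\otimes Q_n)[\min(p,p_n)^{-1/3}]\le C$. By H\"older's inequality and \eqref{eq:elem}, $(P_n\otimes Q_n)|w|^{1/2}\le CD^{1/4}$. Hence, by \eqref{eq:energy},
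\[
\|w\|_{1/2}^2\le CD\le CE\|w\|_2 .
\]
Let $\theta\in(0,1)$ be the exponent for which H\"older's inequality gives $\|w\|_2\le\|w\|_{1/2}^\theta\|w\|_{q'}^{1-\theta}$. If $\|w\|_2>E$, then \eqref{eq:revH} yields $\|w\|_2\le C(E\|w\|_2)^{\theta/2}\|w\|_2^{1-\theta}$. In all cases, therefore,
\begin{equation}\label{eq:insample}
\|w\|_2+\|u\|_{q'}+\|v\|_{q'}\le CE\quad\text{on }\cE .
\end{equation}

By \eqref{eq:point}, \eqref{eq:insample} and \eqref{eq:noise}, the event $\cE\cap\cE_x$ contributes at most $C\rho(x)^tn^{-q/2}$ to $\E|u(x)|^q$. By H\"older's inequality, \eqref{eq:crude} and \eqref{eq:probs}, its complement contributes at most
\[
C\log^q(Mn\rho(x))\,\big(\rho(x)^tn^{-\vartheta t}\big)^{1-q/m}\le C\rho(x)^tn^{-q/2}
\]
for $m=m(t,q)$ large. Thus
\begin{equation}\label{eq:ux}
\E|u(x)|^q\le C\rho(x)^tn^{-q/2},\qquad \E|v(y)|^q\le C\tilde\rho(y)^tn^{-q/2}.
\end{equation}
Integrating gives $\E|Pu|^q\le Cn^{-q/2}$, and the theorem follows from \eqref{eq:gauge}. \qed

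\subsection{Proofs of Theorem~\ref{thm:map} and Corollary~\ref{cor:bounded}}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Keep the notation above with $q=(t+2)/2$, and let $m=m(t)$ be large. Translate so that $\E Y=0$. Put $V=(\E|Y|^m)^{1/m}$ and $V_n=(Q_n|y|^m)^{1/m}$. Then $\E V_n^m=V^m$ and $\max_j|Y_j|\le n^{1/m}V_n$. Decompose
\begin{equation}\label{eq:mapdec}
\fw_n(x)-\fw(x)=\int y\,(p_n-p)(x,y)\ud Q_n(y)+\int y\,p(x,y)\ud(Q_n-Q)(y).
\end{equation}
At $x=X_0$, the second term has mean square at most $n^{-1}(P\otimes Q)(|y|^2p^2)\le CV^2/n$.

For the first term, use $|p_n-p|\le(p+p_n)(|u|+|v|)$. On $\cE\cap\cE_x$ we have $\|(p+p_n)(x,\cdot)\|_1\le5/2$, so by H\"older's inequality and interpolation,
\[
Q_n\big[|y|(p+p_n)(x,\cdot)\big]\le CV_n\|k(x,\cdot)\|_2^{2/m}.
\]
For the part involving $v$, split $k$ as in \eqref{eq:point} and use $\|\,|y|v\|_2\le V_n\|v\|_{q'}$. The first term of \eqref{eq:mapdec} is then at most
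\[
CV_n\Big(|u(x)|\,\|k(x,\cdot)\|_2^{2/m}+\rho(x)\|v\|_{q'}+n^{1/m}\log(Mn)Z(x)\Big).
\]
Set $x=X_0$, and note that $\E\|k(X_0,\cdot)\|_2^2\le M$. By H\"older's inequality with \eqref{eq:ux}, \eqref{eq:insample} and \eqref{eq:Z}, the three terms each contribute at most $CV^2/n$ to the mean square on $\cE\cap\cE_{X_0}$.

Off this event, use $|\fw_n|\le n^{1/m}V_n$ and $\E|\fw(X_0)|^m\le V^m$. The contribution is at most $CV^2n^{2/m}(n^{-\vartheta t})^{1-2/m}\le CV^2/n$, since $\vartheta t>1$.

Now let $t\ge16$. Lemma~\ref{lem:apriori}(b) gives
\[
p_n(X_0,Y_0)\le k(X_0,Y_0)\,k(X_0,\bar Y)\,k(\bar X,Y_0)\,(P_n\otimes Q_n)k .
\]
By Jensen's inequality, each factor has sixteenth moment at most $M$. Hence $\E(p+p_n)^4(X_0,Y_0)\le C$. The density bound follows from $|p_n-p|\le(p+p_n)|w|$, Cauchy--Schwarz, and \eqref{eq:ux} with $q=4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
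On the support of $P$ we have $|x-\E X|\le2R$, and so $\rho(x)^t\le2e^{2t^2\Lambda^2}=:M$ for every $t$. Apply Theorems~\ref{thm:pot} and~\ref{thm:map} with $t=16$, using $(\E|Y-\E Y|^m)^{2/m}\le C_m\varepsilon^2d$. For the last claim, take $t=q+1$ and bound the maximum over the atoms by the $\ell^q$ norm.
\end{proof}

\section{Proof of the upper bounds in Theorem~\ref{thm:phase}}

Center both marginals and divide them by $\varepsilon_P$ and $\varepsilon_Q$. They become $1$-subGaussian, and $s(x,y)=\lambda\langle x,y\rangle$. This leaves $w$ unchanged and rescales the projections. Constants now depend only on $d$ and $\lambda$. Let $G$ be a standard Gaussian vector.

If $\lambda<1/2$, choose $t\in(2,1/\lambda)$. Then
\[
\E e^{\pm ts(X,Y)}\le\E e^{t^2\lambda^2|X|^2/2}=\E e^{t\lambda\langle X,G\rangle}\le\E e^{t^2\lambda^2|G|^2/2}=(1-t^2\lambda^2)^{-d/2},
\]
so Theorems~\ref{thm:pot} and~\ref{thm:map} apply. From now on $\lambda\ge1/2$ and $n$ is large.

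\subsection{Preliminaries}

Let $U_h$ be the uniform law on the sphere of radius $h$ about the origin, and let $\Omega(z)=\int e^{zx^{(1)}}\ud U_1(x)$, where $x^{(1)}$ is the first coordinate. On $[0,\infty)$, the function $\Omega$ is increasing, and Laplace's method gives
\begin{equation}\label{eq:Omega}
\Omega(z)\asymp e^z(1+z)^{-(d-1)/2}.
\end{equation}
Averaging the subGaussian bound over directions gives $\E\,\Omega(h|X|)\le e^{h^2/2}$. By Markov's inequality,
\begin{equation}\label{eq:tail}
P(|x|>h)\le C(1+h)^{d-1}e^{-h^2/2}.
\end{equation}
Writing $e^{|x+y|^2/4}=\E e^{\langle G,x+y\rangle/\sqrt2}$, we also get, for every $y$,
\begin{equation}\label{eq:gauss}
\int e^{|x+y|^2/4}\ud P(x)\le\E e^{|G|^2/4+\langle G,y\rangle/\sqrt2}=2^{d/2}e^{|y|^2/2}.
\end{equation}
Here and below, the statements with the roles of $P$ and $Q$ exchanged hold too.

Put $\ell=\log n$, $r=\sqrt{20\ell}$ and $\kappa=(d-1)(\lambda-1/2)/2$, so that $a_n=(\ell^{2\kappa}/n)^{1/(2\lambda)}$. Partition $\BB=\{|x|\le r\}$ into $N\le C\ell^d$ \emph{cells} of diameter at most $1/r$. Call a cell $A$ \emph{heavy} for $P$ if $P(A)\ge100\ell/n$, and \emph{light} otherwise. Let $\cE_X$ be the event on which
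\begin{itemize}
\item all $X_i$ lie in $\BB$, $|\bar X|\le1/r$, and $P_n|x|^2\le2d$;
\item $P(A)/2\le P_n(A)\le2P(A)$ for heavy cells, and $P_n(A)\le200\ell/n$ for light cells.
\end{itemize}
In this section $\cE=\cE_X\cap\cE_Y$. By \eqref{eq:tail}, MZ and Chernoff's bound, $\Pb(\cE^c)\le Cn^{-8}$. On $\cE$, the light cells have total mass at most $m_0=400N\ell/n$, counted under $P_n$ and $Q_n$ together or under $P$ and $Q$ together.

The function $\phi$ is convex, and $0\le\phi(x)\le\lambda d+\lambda^2|x|^2/2$ by Lemma~\ref{lem:apriori}(a). Hence $\lambda|\fw(x)|=|\nabla\phi(x)|\le C(1+|x|)$. On $\cE$ we have $|\nabla\phi_n|=\lambda|\fw_n|\le\lambda r$. Thus, for $x,x'\in\BB$ and all $y$,
\begin{equation}\label{eq:lip}
|\log p(x,y)-\log p(x',y)|\le C|x-x'|(r+|y|),
\end{equation}
and the same holds for $p_n$ on $\cE$. Both densities have average of order one on $\BB\times\BB$, under $P\otimes Q$ and $P_n\otimes Q_n$ respectively. It follows that on $\cE$
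\begin{equation}\label{eq:wsup}
|w|\le C\ell\ \text{ on }\BB\times\BB,\qquad\text{and hence}\qquad \pi_n(w^2)\le C\ell D
\end{equation}
by \eqref{eq:elem}.

Next, $\int e^{\langle a,y\rangle}p(x,y)\ud Q(y)=e^{\phi(x+a/\lambda)-\phi(x)}$. Taking $a$ along the coordinate axes with $|a|$ of order $1/r$, we find for each constant $C'$ that
\begin{equation}\label{eq:cond}
\sup_{x\in\BB}\int e^{C'|y|/r}p(x,y)\ud Q(y)\le C.
\end{equation}
Averaging \eqref{eq:lip} over a cell $A$ gives $p(x,y)\le e^{C(1+|y|/r)}/P(A)$ for $x\in A$. With \eqref{eq:cond}, this yields $\int_\BB\int(1+|y|^2/r^2)p^2\ud Q\ud P\le CN$. Consequently
\begin{equation}\label{eq:var}
\E\int_\BB\xi^2\ud P_n=\E\int_\BB\xi^2\ud P\le\frac{CN}n,\qquad
\E\int_\BB\Big|\int y\,p(x,y)\ud(Q_n-Q)(y)\Big|^2\ud P(x)\le\frac{C\ell N}n .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:rect} and an isoperimetric inequality}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
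Write $\pi_n=e^s\,P^*\otimes Q^*$ with $P^*=e^{-\phi_n}P_n$ and $Q^*=e^{-\psi_n}Q_n$. Any law $\nu\ll\pi_n$ with marginals $\nu^X,\nu^Y$ satisfies
\[
\KL(\nu\|\pi_n)=I(\nu)+\KL(\nu^X\|P^*)+\KL(\nu^Y\|Q^*)-\nu s .
\]
If $\nu$ is supported on a set $F$, then $\log\pi_n(F)\ge-\KL(\nu\|\pi_n)$, with equality when $\nu$ is the conditional law on $F$. Apply the inequality to $\nu_1^X\otimes\nu_0^Y$ and $\nu_0^X\otimes\nu_1^Y$, and subtract the equalities for $\nu_1$ and $\nu_0$. The terms involving $P^*$ and $Q^*$ cancel.
\end{proof}

\begin{lemma}\label{lem:iso}
In Proposition~\ref{prop:rect}, suppose that $\cE$ holds, that $H_X$ and $H_Y$ lie in heavy cells, that $b_0\ge1/4$, and that $1-b_0\le72b_1$. Then
\[
\pi_n(H_X\times L_Y)\,\pi_n(L_X\times H_Y)\ge c\,\ell^{-2\kappa}\,b_1^{1+2\lambda}.
\]
\end{lemma}
\begin{proof}
Let $P_n^h$ be the restriction of $P_n$ to the heavy cells, so that $\nu_1^X\le P_n^h/b_1$. We bound $\nu_1\langle x,y\rangle$ in two ways.

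First, \eqref{eq:tail} gives $P_n^h(|x|>h)\le2P(|x|>h-1/r)\le Cr^{d-1}e^{-h^2/2}$ for $h\le r$, and the left side vanishes for $h>r$. Integrating the resulting tail bound for $\nu_1$ gives $\nu_1|x|^2/2\le\log(Cr^{d-1}/b_1)+1$. The same holds for $y$, so
\begin{equation}\label{eq:first}
\nu_1\langle x,y\rangle\le2\log(1/b_1)+(d-1)\log\ell+C.
\end{equation}

Second, for $y\in\BB$ the function $F(x,y)=|x+y|^2/4-|y|^2/2$ varies by at most $1$ as $x$ ranges over a cell. By \eqref{eq:gauss}, $P_n^h(e^{F(\cdot,y)})\le C$. Gibbs' inequality relative to $P_n^h\otimes\nu_1^Y$ gives $\nu_1F\le I(\nu_1)+\log(1/b_1)+C$. Since $F(x,y)+F(y,x)=\langle x,y\rangle$, adding the symmetric bound gives
\begin{equation}\label{eq:second}
\nu_1\langle x,y\rangle\le2I(\nu_1)+2\log(1/b_1)+C.
\end{equation}
Adding $\lambda-1/2$ times \eqref{eq:first} to $1/2$ times \eqref{eq:second}, we obtain
\[
\nu_1s-I(\nu_1)\le2\lambda\log(1/b_1)+2\kappa\log\ell+C.
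\]

It remains to bound the other terms in Proposition~\ref{prop:rect}. Since $b_0\ge1/4$, we have $\nu_0s-I(\nu_0)\le8\lambda d$. By Cauchy--Schwarz,
\[
|x_1|\le\min\{r,\sqrt{2d/b_1}\},\qquad|y_0|\le4|\bar Y|+4\sqrt{2d(1-b_0)}\le4/r+C\sqrt{b_1}.
\]
Hence $|s(x_1,y_0)|\le C$, and likewise $|s(x_0,y_1)|\le C$.
\end{proof}

\subsection{The error at the sample points}

Let $\mm$ be the measure of mass $2$ on two disjoint copies of $\BB$ that equals $P_n$ on the first and $Q_n$ on the second. Define $(z,\eta)=(u,-\xi)$ on the first copy and $(z,\eta)=(-v,\zeta)$ on the second. Then $w(x,y)=z(x)-z(y)$, and \eqref{eq:energy} reads $D=\mm(\eta z)$. Norms of $z$ and $\eta$ refer to $L^2(\mm)$.

Choose the free constant so that $\mm(z>0)\le1$ and $\mm(z<0)\le1$. By \eqref{eq:wsup}, $|z|\le C\ell$ on both copies. Put
\[
W^2=\max_{\tau>0}\ \tau^2\,\mm(|z|\ge\tau).
\]
All pathwise statements in this subsection are made on $\cE$.

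\paragraph{Step 1: The energy controls $W$.}
We claim that
\begin{equation}\label{eq:cap}
W^2\le C(\ell^\kappa D)^{2/(1+2\lambda)}+C\ell D+C\ell^2m_0 .
\end{equation}
Assume $W>0$. Let $\tau\le C\ell$ attain the maximum, and put $m=\mm(|z|\ge\tau)$. By maximality, $\mm(|z|\ge\tau/3)\le9m$. We may assume $\mm(z\ge\tau)\ge m/2$, since otherwise we can exchange the roles of $x$ and $y$.

Let $\beta=\pi_n(|w|\ge\tau/3)$. By \eqref{eq:wsup}, $\beta\le C\ell D/\tau^2$. If $\beta+m_0>m/8$, then \eqref{eq:cap} follows at once. Suppose therefore that $\beta+m_0\le m/8\le1/4$.

On each copy, let $H$ be the set of points in heavy cells with $z\ge2\tau/3$, and let $L=\{z<\tau/3\}$. The pairs $(x,y)$ with an endpoint in $\{z\ge\tau\}$ have $\pi_n$-mass at least $m/4$. Such a pair lies in $H_X\times H_Y$ unless $|w|\ge\tau/3$ or one endpoint is in a light cell. Hence $b_1\ge m/8$. Similarly, the pairs with an endpoint in $\{z\le0\}$ have mass at least $1/2$, so $b_0\ge1/2-\beta\ge1/4$. Finally, $1-b_0\le9m\le72b_1$. Lemma~\ref{lem:iso} therefore applies.

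We have $w>\tau/3$ on $H_X\times L_Y$ and $w<-\tau/3$ on $L_X\times H_Y$. By the inequality of arithmetic and geometric means,
\begin{align*}
D&\ge\frac\tau3\Big[(1-e^{-\tau/3})\,\pi_n(H_X\times L_Y)+(e^{\tau/3}-1)\,\pi_n(L_X\times H_Y)\Big]\\
&\ge c\,\tau\sinh(\tau/6)\,\ell^{-\kappa}m^{1/2+\lambda}\ \ge\ c\,\ell^{-\kappa}W^{1+2\lambda}.
\end{align*}
The last step uses $\sinh(\tau/6)\ge c\tau^{2\lambda}$, which holds for all $\tau>0$ because $2\lambda\ge1$. This proves \eqref{eq:cap}.

\paragraph{Step 2: $W$ controls the energy.}
A direct use of Cauchy--Schwarz in $D=\mm(\eta z)$ would lose a power of $\ell$. We avoid this by averaging over a coarser partition.

Fix $\gamma\in[r^{-2},1]$. Group the heavy cells of both copies into $J\le C\gamma^{-d}$ \emph{blocks}, each within one copy and of diameter at most $3\gamma r$. Let $\bar z$ and $\bar\eta$ equal the $\mm$-averages of $z$ and $\eta$ on each block, and $0$ on the light cells.

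For $x,x'$ in one block and $y\in\BB$, \eqref{eq:lip} gives $p_n(x,y)\le\Gamma p_n(x',y)$ with $\Gamma=n^{C\gamma}$. Since $z(x)-z(x')=w(x,y)-w(x',y)$,
\[
(z(x)-z(x'))^2\le2Q_n\big[(w^2p_n)(x,\cdot)\big]+2\Gamma\,Q_n\big[(w^2p_n)(x',\cdot)\big].
\]
Average over $x,x'$, sum over the blocks, and use \eqref{eq:wsup}. This gives
\begin{equation}\label{eq:local}
\|z-\bar z\|^2\le C\Gamma\ell D+C\ell^2m_0 .
\end{equation}
On each block, one of the inequalities $|z|\ge|\bar z|/2$ and $|z-\bar z|\ge|\bar z|/2$ holds on at least half of the mass. Hence
\begin{equation}\label{eq:weak}
\|\bar z\|^2\le8JW^2+8\|z-\bar z\|^2 .
\end{equation}
We have $D\le\|\bar\eta\|\|\bar z\|+\|\eta\|\|z-\bar z\|$ and $\|\bar\eta\|\le\|\eta\|$. By \eqref{eq:local}, \eqref{eq:weak} and Young's inequality,
\begin{equation}\label{eq:Dbound}
D\le C\sqrt J\,\|\bar\eta\|\,W+C\Gamma\ell\|\eta\|^2+C\ell^2m_0 .
\end{equation}

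By \eqref{eq:var}, $\E[\|\eta\|^21_\cE]\le CN/n$. The averaged noise is smaller. Condition on an $X$-sample in $\cE_X$, and let $A$ be a block in the first copy. Then $P_n(\xi1_A)=(Q_n-Q)F_A$, where by \eqref{eq:lip}
\[
F_A(y)=\int_Ap(x,y)\ud P_n(x)\le2e^{C(1+|y|/r)}\int_Ap(x,y)\ud P(x).
\]
The last integral is at most $1$, so \eqref{eq:cond} gives $QF_A^2\le CP(A)\le2CP_n(A)$. The contribution $P_n(\xi1_A)^2/P_n(A)$ of this block to $\|\bar\eta\|^2$ thus has conditional mean at most $C/n$. Hence $\E[\|\bar\eta\|^21_\cE]\le CJ/n$.

\paragraph{Step 3: Solving the inequalities.}
Put $\mathsf D=\E[D1_\cE]$, $\mathsf W^2=\E[W^21_\cE]$ and $\epsilon_n=\Gamma N\ell^3/n$. Take expectations in \eqref{eq:Dbound} and \eqref{eq:cap}, using Cauchy--Schwarz and Jensen's inequality:
\[
\mathsf D\le CJ\,\mathsf W/\sqrt n+C\epsilon_n,\qquad
\mathsf W^2\le C(\ell^\kappa\mathsf D)^{2/(1+2\lambda)}+C\ell\mathsf D+C\epsilon_n .
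\]
Substituting the first bound into the second gives
\[
\mathsf W^2\le CJ^{1/\lambda}a_n+C(\ell^\kappa\epsilon_n)^{2/(1+2\lambda)}+CJ^2\ell^2/n+C\ell\epsilon_n .
\]
If $\lambda>1/2$, then $1>2/(1+2\lambda)>1/(2\lambda)$. Take $\gamma$ to be a small constant. Then $J\le C$ and the first term dominates, so $\mathsf W^2\le Ca_n$. Together with \eqref{eq:local} and \eqref{eq:weak}, this gives
\begin{equation}\label{eq:final}
\mathsf D\le C\sqrt{a_n/n},\qquad\E[\|z\|^21_\cE]\le Ca_n .
\end{equation}
If $\lambda=1/2$, take $\gamma=r^{-2}$. Then $\Gamma\le C$ and $J\le C\ell^d$, and both quantities in \eqref{eq:final} are at most $C\ell^C/n$.

\subsection{The error at new points}

Work on $\cE$, and put $\Delta(x)=Q_n|p_n(x,\cdot)-p(x,\cdot)|$. If $\xi(x)>1$, then $\Delta(x)\le2+\xi(x)\le3\xi(x)$. Otherwise Cauchy--Schwarz and \eqref{eq:elem} give $\Delta(x)^2\le\frac32Q_n[(p_n-p)w](x,\cdot)$. Hence
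\begin{equation}\label{eq:Delta}
P_n\Delta^2\le2D+9\|\eta\|^2 .
\end{equation}

Let $x$ and $x'$ lie in the same cell, and put $h=u(x')-u(x)$. By \eqref{eq:lip}, $|h|\le C$ and $p(x,y)\le Cp(x',y)$ for $y\in\BB$. We have the identity
\[
e^hp_n(x,y)-p(x,y)=\frac{p(x,y)}{p(x',y)}\,(p_n-p)(x',y).
\]
Integrating it against $Q_n$ gives $|e^h-1|\le|\xi(x)|+C\Delta(x')$. Integrating its absolute value gives $\Delta(x)\le|e^h-1|+C\Delta(x')$. Therefore
\[
|u(x)-u(x')|+\Delta(x)\le C|\xi(x)|+C\Delta(x').
\]
For each heavy cell $A$, square this bound and average over $x\sim P(\cdot\,|A)$ and $x'\sim P_n(\cdot\,|A)$, recalling that $P(A)\le2P_n(A)$. On the light cells, use $|u|\le C\ell$ and $|\fw_n-\fw|\le Cr$. The first term of \eqref{eq:mapdec} is at most $r\Delta(x)$. With \eqref{eq:var} and \eqref{eq:Delta}, we conclude that
\begin{align*}
\E\Big[1_\cE\int_\BB u^2\ud P\Big]&\le C\big(\E[\|z\|^21_\cE]+\mathsf D+N\ell^3/n\big),\\
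\E\Big[1_\cE\int_\BB|\fw_n-\fw|^2\ud P\Big]&\le C\ell\big(\mathsf D+N\ell/n\big).
\end{align*}
The same bounds hold for $v$ and $\bw$.

Finally, with probability at least $1-Cn^{-8}$, the event $\cE$ holds and $X_0,Y_0\in\BB$. By Lemma~\ref{lem:apriori} and $|\fw_n|\le\max_j|Y_j|$, the fourth moments of $w(X_0,Y_0)$, $(\fw_n-\fw)(X_0)$ and $(\bw_n-\bw)(Y_0)$ are at most $Cn^2$. By Cauchy--Schwarz, the complementary event contributes at most $Cn^{-3}$ to either risk. The upper bounds in parts (ii) and (iii) now follow from \eqref{eq:gauge} and Step~3. \qed

\section{Proofs of the lower bounds}

We keep the coordinates in which $s=\lambda\langle x,y\rangle$, now for any $\lambda>0$.

\begin{lemma}\label{lem:lower}
Let $h_1,h>0$, $\mu\in(0,1/8]$ and $c_1\in(0,1]$. Put $\omega=\Omega(\lambda h_1h)$ and $b=\min\{\mu,\sqrt{\mu/\omega}\}$, and suppose that $\omega\ge2$ and $\mu\omega\ge c_1$. Define $h_2\in(0,h]$ by $\Omega(\lambda h_1h_2)=\min\{\omega,1/b\}$, and let
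\[
Q=(1-\mu-b)\delta_0+bU_{h_2}+\mu U_h .
\]
Over the pairs $\big((1-\alpha)\delta_0+\alpha U_{h_1},\,Q\big)$ with $0<\alpha\le4\mu$, we have
\[
\Mp\ge c\,\sigma^4\mu\min\{1,\omega/n\},\qquad\Mm\ge c\,h_1^2\,b\min\{1,\omega/n\},
\]
where $c>0$ depends only on $c_1$ and $d$.
\end{lemma}
\begin{proof}
For $\theta\in[b,2b]$, define
\[
\pi_\theta(\mathrm dx,\mathrm dy)=\frac{e^{s(x,y)}\,(\delta_0+\theta U_{h_1})(\mathrm dx)\,Q(\mathrm dy)}{1+\theta\Omega(\lambda h_1|y|)},\qquad
\varsigma_\theta(|y|)=\frac{\theta\Omega(\lambda h_1|y|)}{1+\theta\Omega(\lambda h_1|y|)} .
\]
The second marginal of $\pi_\theta$ is $Q$. By rotation invariance, the first is $P_\theta=(1-\alpha_\theta)\delta_0+\alpha_\theta U_{h_1}$ with $\alpha_\theta=Q\varsigma_\theta$. The form of the density shows that $\pi_\theta$ is the entropic coupling of its marginals. Up to a constant, $\psi_\theta(y)=\log(1+\theta\Omega(\lambda h_1|y|))$. Moreover,
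\[
\bw_\theta(y)=h_1\,\varsigma_\theta(|y|)\,(\log\Omega)'(\lambda h_1|y|)\,y/|y|\qquad(y\ne0).
\]

Since $b\omega\ge c_1$, we have $\theta\Omega(\lambda h_1h_2)\in[c_1,2]$ and $\varsigma_\theta(h)\ge c_1/2$. Also $\varsigma_\theta(0)\le2b$, and
\[
\mu(1-\varsigma_\theta(h))\le\min\{\mu,\ \mu/(b\omega)\}\le b.
\]
It follows that $c_1\mu/2\le\alpha_\theta\le4\mu$ and $\theta\partial_\theta\alpha_\theta=Q[\varsigma_\theta(1-\varsigma_\theta)]\le4b$.

Take $\theta_0=b$ and $\theta_1=b(1+\delta)$ with $0<\delta\le1$. Then
\[
\KL(P_{\theta_1}\|P_{\theta_0})\le\frac{(\alpha_{\theta_1}-\alpha_{\theta_0})^2}{\alpha_{\theta_0}(1-\alpha_{\theta_0})}\le\frac{64\,\delta^2}{c_1\omega}.
\]
Choose $\delta^2=\min\{1,c_1\omega/(64n)\}$. By Pinsker's inequality, the two laws of the data are within $1/\sqrt2$ in total variation.

The two hypotheses are nevertheless well separated. For $|y|=h$,
\[
\theta\partial_\theta\big(\psi_\theta(y)-\psi_\theta(0)\big)=\frac{\theta(\omega-1)}{(1+\theta\omega)(1+\theta)}\ge\frac{\varsigma_\theta(h)}4\ge\frac{c_1}8 .
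\]
Hence $\Var_Q(g_{\theta_1}-g_{\theta_0})=\sigma^4\Var_Q(\psi_{\theta_1}-\psi_{\theta_0})\ge c\sigma^4\mu\delta^2$.

At radius $h_2$ we have $\theta\partial_\theta\varsigma_\theta=\varsigma_\theta(1-\varsigma_\theta)\ge c_1/9$. Also $\Omega(\lambda h_1h_2)\ge2$ forces $\lambda h_1h_2\ge\log2$. As $\log\Omega$ is convex and strictly increasing on $[0,\infty)$, we get $(\log\Omega)'(\lambda h_1h_2)\ge c$. Hence $\|\bw_{\theta_1}-\bw_{\theta_0}\|^2_{L^2(Q)}\ge ch_1^2b\delta^2$. Le Cam's two-point lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:subg}
There are $c_0\in(0,1/4]$ and $h_0>0$, depending only on $d$, with the following property. If $h\ge h_0$ and $\mu=c_0h^{d-1}e^{-h^2/2}$, then $\mu\le1/8$, and every rotation-invariant law on $\{|x|\le h\}$ with mass at most $4\mu$ outside the origin is $1$-subGaussian.
\end{lemma}
\begin{proof}
Such a law is centered, and its Laplace transform at $v$ is at most $1+4\mu(\Omega(h|v|)-1)$. If $|v|\le h/4$, use $\Omega(z)-1\le z^2e^z/2$. Since $4\mu h^2e^{h^2/4}\le1$ for large $h$, the transform is at most $1+|v|^2/2$. If $|v|\ge h/4$, then \eqref{eq:Omega} gives
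\[
4\mu\,\Omega(h|v|)\le Cc_0e^{h|v|-h^2/2}\le Cc_0e^{|v|^2/2}\le e^{|v|^2/2}-1
\]
for small $c_0$ and large $h$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:phase}]
Apply Lemma~\ref{lem:lower} with $h_1=h$ and with $\mu$ as in Lemma~\ref{lem:subg}. All the pairs involved then belong to the class.

If $\lambda<1/2$, fix $h\ge h_0$ with $\omega\ge2$. Both bounds are then of order $1/n$.

If $\lambda\ge1/2$, choose $h$ so that $\omega=\Omega(\lambda h^2)=n$. By \eqref{eq:Omega}, $h^2\asymp\log n$ and $e^{\lambda h^2}\asymp nh^{d-1}$. Therefore
\[
\mu\asymp h^{d-1}(nh^{d-1})^{-1/(2\lambda)}\asymp a_n,\qquad \mu\omega\asymp na_n\ge1,\qquad b\asymp\sqrt{a_n/n}.
\]
Lemma~\ref{lem:lower} gives $\Mp\gtrsim a_n$ and $\Mm\gtrsim\sqrt{a_n/n}\,\log n$. At $\lambda=1/2$ we have $a_n=1/n$, which gives the bounds in (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
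For (i), measure $x$ in units of $R$ and $y$ in units of $\varepsilon$, so that $s=\Lambda xy$. Take $h_1=1$, $h=\Lambda$ and $\mu=c_0e^{-\Lambda^2/2}$. Then $P$ has three atoms in $[-1,1]$, and $Q$ is $1$-subGaussian by Lemma~\ref{lem:subg}. Moreover $\omega=\cosh(\Lambda^2)\le n$, and $\mu\omega\ge c_0e^{\Lambda^2/2}/2\ge1$ for large $\Lambda$. Lemma~\ref{lem:lower} gives the claim.

For (ii), the pairs used above for $d=1$ and $\lambda=1/2$ satisfy
\[
\E e^{2|s(X,Y)|}=\E e^{|XY|}\le1+8\mu^2e^{h^2}=1+8c_0^2\le2 .
\]
Their marginals are $1$-subGaussian, so the moments appearing in Theorem~\ref{thm:map} are uniformly bounded.
\end{proof}

\end{document}
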